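\documentclass[11pt,a4paper,reqno]{amsproc}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Res}{\mathcal{R}}
\def\I{\mathrm{i}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\SS{{\mathbb S}}
\def\OO{{\mathcal O}}
\def\NN{{\mathcal N}}

\title{Algebraic quadrature domains in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every classical quadrature domain in the plane also satisfies a quadrature identity with any polynomial weight, of order growing linearly with the degree of the weight. We study the domains in $\R^n$ which have this property for harmonic functions. We prove that they are algebraic in every dimension, and that in $\R^3$ they are balls. No symmetry, regularity or topological assumption is made. In even dimensions there are many others. We also construct, in every dimension, hollow algebraic bodies with arbitrary finite multipole fields, and we express their exponential transforms through the meromorphic resultant.
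\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega\subset\R^n$ is a (classical) \textit{quadrature domain} if there is a distribution $\mu$, supported at finitely many points of $\Omega$ (the \textit{nodes}), such that
\begin{equation}\label{QD}
\int_\Omega h\,dx=\mu(h)
\end{equation}
for all integrable harmonic functions $h$ in $\Omega$. In other words, the homogeneous body $\Omega$ attracts exterior points in the same way as finitely many multipoles. The ball has this property by Newton's theorem, and no other domain has it with a single point mass \cite{Kuran}.

In the plane, where one usually takes $h$ analytic, the theory is algebraic. D.~Aharonov and H.S.~Shapiro \cite{AS} proved that the boundary lies on an algebraic curve, and B.~Gustafsson \cite{G83} identified this curve with the Schottky double of the domain. M.~Putinar \cite{Put} characterized quadrature domains by the rationality of their exponential transform. Gustafsson and V.~Tkachev \cite{GT} then showed that this rational function is a resultant of two meromorphic functions.

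Shapiro asked whether algebraicity persists for $n\geq3$ (see \cite{EL} for the history). L.~Karp \cite{Karp} found algebraic examples in $\R^4$ by rotating planar ones, but A.~Eremenko and E.~Lundberg \cite{EL} showed that other quadrature domains in $\R^4$ are transcendental. In $\R^3$ no explicit example other than the ball seems to be known. Two questions therefore remain: which class of domains inherits the algebraic theory of the plane, and what does this class contain in three dimensions?

The present paper gives an answer to both. A planar quadrature domain satisfies, besides its defining identity, a quadrature identity
\begin{equation}\label{QDf}
\int_\Omega f h\,dx=\mu_f(h)
\end{equation}
for every polynomial weight $f$, with the same nodes and with $\mu_f$ of order $O(1+\deg f)$. We call a domain in $\R^n$ with this property a \textit{strong} quadrature domain. Our first result is that the Aharonov--Shapiro theorem holds for this class: strong quadrature domains are algebraic in every dimension (Theorem~\ref{th:alg}). The main result is that
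\begin{center}
\textit{the only strong quadrature domains in $\R^3$ are balls}
\end{center}
(Theorem~\ref{th:main}). The number of nodes is arbitrary, and nothing is assumed about the symmetry, smoothness or topology of the domain. This is a converse of Newton's theorem which depends on the dimension. Indeed, in each even dimension there are strong quadrature domains whose boundaries have arbitrarily high degree (Theorem~\ref{th:even}).

The resultant also survives. Let $x=r\theta$ be polar coordinates and let
\[
P(\theta,r)=r^N+p_1(\theta)r^{N-1}+\dots+p_N(\theta),\qquad \deg p_j<j.
\]
If the roots of $P$ are positive, they bound $N$ nested bodies. The sum of their characteristic functions satisfies identities of the form (\ref{QDf}), and its exponential transform, in the sense of \cite{GP}, is a meromorphic resultant times an elementary factor (Theorem~\ref{th:res}). This gives explicit homogeneous algebraic bodies, with cavities, which produce any prescribed finite multipole field of positive mass. In $\R^3$ these layered bodies are exactly what the proof of the main theorem has to exclude. We first show that the boundary of a strong quadrature domain is given by such a polynomial $P$, and then that $N=1$.

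The power sum argument for layered bodies is of the same kind as the one used by V.I.~Arnold \cite{Arn} and A.B.~Givental \cite{Giv} for the interior potential of hyperbolic layers. V.A.~Vassiliev \cite{Vas} used monodromy to show that the exterior attraction of a \textit{generic} hyperbolic layer is not algebraic. For plane curves, the link between Cauchy integrals and the homology of the contour is studied in \cite{PRY} and \cite{HS}. Our Lemma~\ref{lem:loc} is a two-dimensional statement in the spirit of these works. Since the surfaces we meet may be arbitrarily singular, genericity arguments are not available. We use instead the intersection theory of a resolution, together with the fact that the boundary winds exactly once around each node.

Two things are not proved here. We do not decide whether a non-spherical algebraic domain in $\R^3$ can satisfy (\ref{QD}) alone, without the weights, and the main theorem is not extended to odd $n\geq5$.

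Section~\ref{sec:strong} contains the main definition and the algebraicity theorem. Layered bodies are treated in Section~\ref{sec:layer}. Sections~\ref{sec:pencil} and \ref{sec:three} contain the proof of the main theorem, and Section~\ref{sec:even} deals with even dimensions.

\section{Strong quadrature domains}\label{sec:strong}

\subsection{Preliminary remarks}
Let $\Omega\subset\C$ be a quadrature domain for analytic functions. Its Schwarz function $S$ is meromorphic in $\Omega$, has its poles at the nodes, and equals $\bar z$ on the boundary \cite{AS}. For $h$ analytic near $\overline\Omega$ we have
\begin{equation}\label{plane}
\int_\Omega z^k\bar z^{\,l}h\,dxdy=\frac1{2\I(l+1)}\int_{\partial\Omega}z^kS(z)^{l+1}h(z)\,dz .
\end{equation}
By the residue theorem this is a quadrature identity whose order grows linearly in $l$. The argument uses products of meromorphic functions and has no counterpart for harmonic functions in space. We therefore take its conclusion as a definition.

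\subsection{Main definition}
\begin{definition}
A bounded domain $\Omega\subset\R^n$ is a \textit{strong quadrature domain} if there are points $a_1,\dots,a_J\in\Omega$ and a constant $C$ with the following property. For every polynomial $f$ there is a distribution $\mu_f$, supported at the $a_j$ and of order at most $C(1+\deg f)$, such that (\ref{QDf}) holds for all integrable harmonic functions $h$ in $\Omega$.
\end{definition}

Choosing $\mu_f$ for monomials first, we may assume that it is real for real $f$ and linear in $f$. Since $\Delta^{d+1}(fh)=0$ when $\deg f\leq d$, a domain is strong if it has, for each $k$, a quadrature identity of order $O(k)$ with fixed nodes for the solutions of $\Delta^ku=0$.

\subsection{Algebraicity}
\begin{theorem}\label{th:alg}
Let $\Omega\subset\R^n$, $n\geq3$, be a strong quadrature domain. Then there is a real polynomial $Q\neq0$ such that $\Omega$ coincides, up to a null set, with a union of components of $\{Q\ne0\}$. In particular, $Q$ vanishes on the boundary of $\overline\Omega$.
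\end{theorem}

\begin{proof}
To a real polynomial $Q$ of degree at most $d$ we associate the functionals
\[
\nu_{Q,j}(h)=\mu_Q(\partial_jh)+\mu_{\partial_jQ}(h),\qquad j=1,\dots,n,
\]
on germs of harmonic functions at the nodes. Their order is $O(d)$, so they belong to a space of dimension $O(d^{n-1})$. The polynomials form a space of dimension at least $d^n/n!$. Hence for large $d$ there is $Q\neq0$ with $\nu_{Q,j}=0$ for all $j$.

Consider the function
\[
v(y)=\int_\Omega\frac{\partial}{\partial x_j}\bigl(Q(x)|x-y|^{2-n}\bigr)\,dx .
\]
It is continuous in $\R^n$. If $y\notin\Omega$, then $h=|x-y|^{2-n}$ and $\partial_jh$ are integrable and harmonic in $\Omega$, so $v(y)=\nu_{Q,j}(h)=0$. On the other hand, $-v$ is the Newtonian potential of the distribution $Q\,\partial_j\chi_\Omega$, and so it is harmonic in $\Omega$. By the maximum principle $v\equiv0$. Thus $Q\nabla\chi_\Omega=0$, and $\chi_\Omega$ is constant almost everywhere on each component of $\{Q\neq0\}$.
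\end{proof}

\section{The exponential transform of layered bodies}\label{sec:layer}

\subsection{Slow polynomials}
In this section $n\geq2$. We write $x=r\theta$ with $\theta$ on the unit sphere, whose area is denoted by $\omega_n$.

\begin{definition}
A polynomial $P(\theta,r)=r^N+p_1(\theta)r^{N-1}+\dots+p_N(\theta)$ is \textit{slow} if each $p_j$ is a polynomial in $\theta$ of degree less than $j$.
\end{definition}

Let $r_i(\theta)$ be the roots of $P$ and put $s_m=\sum_i r_i^m$. If $\deg p_j\leq\kappa j$ for all $j$, then Newton's identities show that $s_m$ is a polynomial with
\begin{equation}\label{degs}
\deg s_m\leq\kappa m .
\end{equation}
For a slow polynomial one can always take $\kappa=1-1/N$. When all roots are positive on the unit sphere we define the counting function
\[
g_P(\rho\theta)=\#\{i:\ r_i(\theta)>\rho\}.
\]
It is the sum of the characteristic functions of $N$ nested star-shaped bodies.

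\subsection{The exponential transform as a resultant}
The exponential transform of a bounded function $g$ with compact support in $\R^n$ is \cite{GP}
\[
E_g(x)=\exp\Bigl[-\frac2{\omega_n}\int\frac{g(y)\,dy}{|x-y|^n}\Bigr].
\]
Put $M_m(\theta)=\int_0^\infty g(\rho\theta)\rho^{m-1}d\rho$. Let $\Pi_m$ be the projection onto the spherical harmonics whose degree $k$ satisfies $k\leq m-n$ and $k\equiv m-n \pmod 2$. The expansion of the Poisson kernel in zonal harmonics $Z_k$ gives
\[
|\theta-\rho\theta'|^{-n}=\sum_{k,j\geq0}\rho^{k+2j}Z_k(\theta,\theta'),\qquad 0\leq\rho<1.
\]
Therefore, for large $r$,
\begin{equation}\label{expan}
\log E_g(r\theta)=-2\sum_{m\geq n}r^{-m}\,(\Pi_mM_m)(\theta).
\end{equation}

Recall from \cite{GT} that the meromorphic resultant $\Res(\varphi,\psi)$ of two rational functions of $\tau$ is the product of the values of $\psi$ at the zeros of $\varphi$, divided by the product of its values at the poles of $\varphi$.

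\begin{theorem}\label{th:res}
Let $P$ be a slow polynomial with positive roots. If $f$ is a polynomial and $h$ is a homogeneous harmonic polynomial of degree $k>(2N-1)\deg f+(N-1)n$, then $\int fhg_P\,dx=0$. Moreover, for large $r=|x|$,
\begin{equation}\label{Eres}
E_{g_P}(x)=e^{A}\,\Res\Bigl((\tau-r)(\tau+r)^{(-1)^n},\ \tau^{-N}P(x/\tau,\tau)\Bigr),
\end{equation}
where $A$ is a polynomial in $\theta$ and $1/r$. For $n=2$ we have $A=0$.
\end{theorem}

\begin{proof}
For $g=g_P$ we have $M_m=s_m/m$. Let $f$ be homogeneous of degree $d$ and put $m=k+d+n$. Then
\begin{equation}\label{mom}
\int fhg_P\,dx=\frac1m\int_{|\theta|=1}h\,f s_m\,d\theta .
\end{equation}
By (\ref{degs}) the degree of $fs_m$ is less than $k$, so the integral vanishes.

The function $\psi(\tau)=\tau^{-N}P(x/\tau,\tau)$ equals $1$ at infinity. Hence the resultant in (\ref{Eres}) is $\psi(r)\psi(-r)^{(-1)^n}$, and its logarithm is
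\[
-\sum_{m\geq1}\frac{s_m(\theta)+(-1)^{m-n}s_m(-\theta)}{m\,r^m}.
\]
For $m\geq nN$ we have $\deg s_m\leq m-n$, so the numerator equals $2\Pi_ms_m$. Comparison with (\ref{expan}) gives (\ref{Eres}). If $n=2$, the numerator equals $2\Pi_ms_m$ for every $m$, because $\deg s_m<m$.
\end{proof}

For the unit ball in $\R^3$, formula (\ref{Eres}) reads $E=e^{2/r}(r-1)/(r+1)$.

\subsection{Bodies with prescribed moments}
The power sums of $P$ can be prescribed. This solves the inverse problem of potential theory explicitly for finite multipole fields.

\begin{corollary}\label{cor:inv}
Let $M>0$, and let $Y_1,\dots,Y_L$ be real spherical harmonics of degrees $1,\dots,L$. Put $Y_k=0$ for all other $k$. Then there is a union $K$ of $L+n$ shells, with algebraic boundary and volume $M$, such that
\[
\int_Kh\,dx=\int_{|\theta|=1}hY_k\,d\theta
\]
for every homogeneous harmonic polynomial $h$ of degree $k\geq1$.
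\end{corollary}

\begin{proof}
Let $N=L+n$ and $P_0=\prod_{j=1}^N(r-jR)$ with $R$ large. Define $\delta>0$ by $\omega_n\sum_j\bigl((jR+\delta)^n-(jR)^n\bigr)=nM$, so that $\delta$ is of order $R^{1-n}$. Let $P$ be the monic polynomial with power sums
\[
s_m=\sum_{j=1}^N(jR+\delta)^m+mY_{m-n},\qquad m=1,\dots,N.
\]
Then $\deg p_j\leq\kappa j$ with $\kappa=L/N$. The roots of $P$ are real and equal to $jR+\delta+O(R^{-n})$. Hence $g_P-g_{P_0}$ is the characteristic function of a union $K$ of $N$ shells. For $k\leq L$ the claim follows from (\ref{mom}). For $k>L$ it follows from (\ref{mom}) and (\ref{degs}), since then $\kappa(k+n)<k$.
\end{proof}

\begin{remark}\label{rem:shell}
In odd dimensions a negative root contributes a body with the opposite sign. For small $\varepsilon$, the polynomial $r^2-r-2-\varepsilon\theta_3$ thus gives the shell in $\R^3$ between the two ovals of
\[
|x|^2(|x|^2-2)^2=(|x|^2+\varepsilon x_3)^2 .
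\]
This connected domain satisfies (\ref{QDf}) for all harmonic polynomials $h$, with the origin as its only node. The node lies in the cavity. So the requirement that the nodes belong to $\Omega$ is essential in what follows.
\end{remark}

\section{Isotropic pencils}\label{sec:pencil}

\subsection{The boundary cycle}
In this section and the next, $\Omega$ is a strong quadrature domain in $\R^3$. By Theorem~\ref{th:alg} it agrees almost everywhere with a semialgebraic set. Let $\sigma$ be the oriented boundary of that set. It is an integral $2$-cycle, which we triangulate, and its support is disjoint from $\Omega$. Let $\Gamma\subset\C^3$ be the Zariski closure of the support. All chains below are semialgebraic, and homology has integer coefficients unless stated otherwise.

Let $\xi\in\C^3$ be a nonzero vector with $\xi\cdot\xi=0$, and put
\[
z=\xi\cdot x,\qquad t_j=\xi\cdot a_j .
\]
The planes $z=t$ form an \textit{isotropic pencil}. We take $\xi$ generic, which means that finitely many directions, to be met along the way, are excluded. In particular the $t_j$ are distinct.

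For large $t$ the functions $(t-z)^{-k}$ are harmonic in $\Omega$. By Stokes' theorem and (\ref{QDf}), for every polynomial $2$-form $\eta$ the integral
\[
I_\eta(t)=\int_\sigma\frac{\eta}{t-z}=\int_\Omega\Bigl(\frac{d\eta}{t-z}+\frac{dz\wedge\eta}{(t-z)^2}\Bigr)
\]
is a rational function of $t$, with poles only at the $t_j$.

We need the following standard fact.

\begin{lemma}\label{lem:det}
Let $V\subset\C^3$ be an algebraic set of dimension $k$. If all polynomial $k$-forms have zero integral over a $k$-cycle in $V$, then this cycle is zero in $H_k(V;\Q)$.
\end{lemma}

\begin{proof}
The intersection of $V$ with a large closed ball is a deformation retract of $V$. It is polynomially convex and it is a neighbourhood retract in $\C^3$. A nonzero class therefore stays nonzero in some Runge neighbourhood. There it is detected by a closed holomorphic form \cite[Section~2.7]{Hor}, and this form can be approximated by polynomial ones.
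\end{proof}

\subsection{Localization at the nodes}
The map $z:\Gamma\to\C$ is a locally trivial fibration outside a finite set $T$ \cite[Corollary~5.1]{Ver}. We include the $t_j$ in $T$. Surround each $\tau\in T$ by a sufficiently small disk $\Delta_\tau$, and write $\Delta_j$ for $\Delta_{t_j}$.

\begin{lemma}\label{lem:loc}
There are integral cycles $\sigma_\tau$ in $\Gamma\cap z^{-1}(\Delta_\tau)$ whose sum is homologous to $\sigma$ in $\Gamma$. If $\tau$ is not one of the $t_j$, then $\sigma_\tau=0$ in $H_2(\Gamma;\Q)$.
\end{lemma}

\begin{proof}
Join the disks to a base point $t_*$ by disjoint arcs. Then $\Gamma$ is homotopy equivalent to its part over the resulting tree. Hence $\sigma$ is homologous to $\sum\lambda_\tau$ plus a chain in the fibre over $t_*$. Here $\lambda_\tau$ consists of an integral chain over the disk $\Delta_\tau$ and of the cylinder swept out by $1$-cycles $\gamma_\tau(t)\subset\Gamma\cap z^{-1}(t)$ as $t$ runs along the corresponding arc.

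Holomorphic $2$-forms vanish on complex curves. Therefore
\[
I_\eta(t)=\sum_\tau\int_{\lambda_\tau}\frac\eta{t-z}
\]
for large $t$, and by analytic continuation for all $t$ outside the tree. Take $\eta=dz\wedge\alpha$, where $\alpha$ is a polynomial $1$-form. At a general point of the arc leading to $\tau$, the right hand side jumps by $\pm2\pi\I\int_{\gamma_\tau(t)}\alpha$. Since $I_\eta$ is rational, the jump is zero. By Lemma~\ref{lem:det}, $\gamma_\tau(t)$ is rationally null-homologous in its fibre.

The first homology group of a curve has no torsion, so $\gamma_\tau(t)$ bounds an \textit{integral} chain. We can therefore close up the part of $\lambda_\tau$ over the disk to an integral cycle $\sigma_\tau$. An affine curve has no second homology, and so $\sum\sigma_\tau$ is homologous to $\sigma$.

Now $I_\eta$ is the sum of the functions $\int_{\sigma_\tau}\eta/(t-z)$. Each of them is holomorphic outside its own disk and vanishes at infinity. If $\tau$ is not one of the $t_j$, the corresponding term is entire, hence zero. Thus $\int_{\sigma_\tau}\eta=0$ for all $\eta$, and Lemma~\ref{lem:det} applies.
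\end{proof}

\subsection{Passing to the normalization}
Let $X\to\Gamma$ be the normalization, followed by a resolution of the points over the nodes. We blow up further over the nodes, so that the projection from each node to $\PP^2$ becomes a morphism on $X$. The fibre of $X$ over $a_j$ is denoted by $\Theta_j$; it may be empty. The curves in the $\Theta_j$ are called \textit{exceptional}. Lifting the faces of $\sigma$ to $X$ gives a chain $\tilde\sigma$, which does not meet the $\Theta_j$.

\begin{lemma}\label{lem:lift}
The chain $\tilde\sigma$ is a cycle. There are integral cycles $\sigma_j$ in $X\cap z^{-1}(\Delta_j)$ such that
\begin{equation}\label{dec}
\tilde\sigma=\sigma_1+\dots+\sigma_J+Z\quad\text{in }H_2(X;\Q),
\end{equation}
where $Z$ is a combination of exceptional curves.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the singular points of $\Gamma$ and the nodes lying on $\Gamma$, and let $\tilde\Sigma$ be its preimage in $X$. Since $H_2(\Sigma)=0$, there is an exact sequence
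\[
H_2(\tilde\Sigma)\to H_2(X)\to H_2(\Gamma)\xrightarrow{\ \partial\ }H_1(\tilde\Sigma),
\]
and a similar one over each disk $\Delta_j$. The group $H_2(\tilde\Sigma)$ is spanned by the exceptional curves.

For generic $\xi$ the function $z$ is finite on $\Sigma$. Hence the part of $\tilde\Sigma$ over $\Delta_j$ retracts onto the union of $\Theta_j$ and a finite set, and $\partial\sigma_{t_j}\in H_1(\Theta_j)$. As $H_1(\tilde\Sigma)$ is free, Lemma~\ref{lem:loc} gives $\partial\sigma=\sum_j\partial\sigma_{t_j}$.

The class $\partial\sigma$ is represented by the boundary $\beta$ of the chain $\tilde\sigma$. Collapsing the $\Theta_j$, we see that $\beta$ bounds a compact $2$-chain in the affine curve which lies over $\Sigma$ in the normalization of $\Gamma$. The imaginary parts of the coordinates are harmonic on this chain and vanish on $\beta$. By the maximum principle the chain lies over $\R^3$, which is only possible if it is zero. Thus $\beta=0$ and $\partial\sigma=0$.

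The map $\bigoplus_j H_1(\Theta_j)\to H_1(\tilde\Sigma)$ is injective, because the other components of $\tilde\Sigma$ are not compact. Hence each $\partial\sigma_{t_j}$ vanishes, and $\sigma_{t_j}$ lifts over $\Delta_j$ to an integral cycle $\sigma_j$. Now (\ref{dec}) follows from the exact sequence.
\end{proof}

Fix a face of $\sigma$ which borders the unbounded component of the complement of its support. We call it the \textit{outer face}. Consider any cycle made up of some of the faces of $\sigma$. Its winding number is constant on the connected set $\Omega$ and is zero near infinity. Crossing the outer face leads into a region in which $\Omega$ has full measure. Consequently
\begin{equation}\label{wind}
\text{the winding number about }\Omega\text{ is }
\begin{cases}1&\text{if the outer face is included},\\0&\text{otherwise}.\end{cases}
\end{equation}

From now on we keep only the connected component of $X$ which contains the outer face. We use the letters $X$, $\Gamma$, $\tilde\sigma$, $\sigma_j$ for this component, its image, and the parts of the cycles lying on it. Thus $\Gamma$ is irreducible, and (\ref{dec}) remains true. The winding number of $\tilde\sigma$ is not identically zero, so by Stokes' theorem some polynomial $2$-form has a nonzero integral over $\tilde\sigma$. In particular, the class of $\tilde\sigma$ is not a combination of exceptional curves.

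\section{The three-dimensional case}\label{sec:three}

We can now prove the main result.

\begin{theorem}\label{th:main}
Every strong quadrature domain in $\R^3$ is a ball.
\end{theorem}

The proof occupies Sections~\ref{sub:coord}--\ref{sub:end}.

\subsection{Coordinates at a node}\label{sub:coord}
Let $a$ be one of the nodes and take it as the origin. We write $\sigma_a$, $\Theta_a$, $\Delta$ for the corresponding cycle, fibre and disk. Let $r$ be a square root of $x\cdot x$ and put $\theta=x/r$. The closure $\SS$ of the complex unit sphere is isomorphic to $\PP^1\times\PP^1$, by means of
\[
x=\varrho\,\bigl(1-\zeta\zeta',\ \I(1+\zeta\zeta'),\ \zeta+\zeta'\bigr),\qquad r=\varrho\,(\zeta-\zeta').
\]
The diagonal $D=\{\zeta=\zeta'\}$ is the conic at infinity, and the substitution $r\mapsto-r$ interchanges $\zeta$ and $\zeta'$. On the real sphere, $\zeta$ is the stereographic projection and $\zeta'=-1/\bar\zeta$. Writing $\xi=-\frac12(1-s^2,\I(1+s^2),2s)$, we get
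\begin{equation}\label{zfac}
z=\varrho\,(\zeta-s)(\zeta'-s).
\end{equation}

\begin{lemma}\label{lem:irr}
Apart from exceptional curves, the curve $z=0$ on $X$ is irreducible if $r\notin\C(\Gamma)$. If $r\in\C(\Gamma)$, it has exactly two components
\[
F^+=\{\zeta=s\},\qquad F^-=\{\zeta'=s\}.
\]
In the latter case $\zeta$ and $\zeta'$ have degrees $\epsilon$ and $-\epsilon$ on $\tilde\sigma$, where $\epsilon=\pm1$.
\end{lemma}

\begin{proof}
Let $X'$ be the normalization of $X$ in the field $\C(\Gamma)(r)$. Then $\zeta$ and $\zeta'$ are morphisms from $X'$ to $\PP^1$. If $X'\neq X$, we lift $\tilde\sigma$ to $X'$ by taking $r=|x|$. If $X'=X$, then $r=\pm|x|$ on each connected component of $\tilde\sigma$. In both cases (\ref{wind}) shows that $\zeta$ has degree $\pm1$ on the cycle and that $\zeta'$ has the opposite degree.

So neither map can factor through a covering of $\PP^1$ of degree greater than one. By Stein factorization and Bertini's theorem, their general fibres are irreducible. The claim now follows from (\ref{zfac}), since for $X'\neq X$ the two fibres are interchanged by the covering involution.
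\end{proof}

\subsection{Essential nodes}
Let $Y$ be a smooth projective surface with a birational morphism onto the closure of $\Gamma$ in $\PP^3$. We choose it so that its part $U$ over $\C^3$ is obtained from $X$ by resolving the remaining singular points. For generic $\xi$ none of these points lies over a disk $\Delta_j$, and so the cycles $\sigma_j$ lie in $U$. Let $H$ be the pull-back of the plane at infinity. It is the polar divisor of $z$, and its support is $Y\setminus U$.

For generic $\xi$, the base points of the pencil $z=t$ are smooth points of the curve $Y\setminus U$. Blowing them up repeatedly we get a morphism $z:\widehat Y\to\PP^1$. The preimage $\NN$ of $\Delta$ retracts onto the fibre $z=0$. Hence in $H_2(\NN)$ the cycle $\sigma_a$ is an \textit{integral} combination of the components of this fibre:
\begin{equation}\label{coef}
\sigma_a=c_+F^++c_-F^-+Z+Z'.
\end{equation}
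Here $Z$ is supported in $\Theta_a$, and $Z'$ consists of curves contracted by $\widehat Y\to Y$. If $r\notin\C(\Gamma)$, the first two terms are replaced by a single one.

Push (\ref{coef}) forward to $Y$ and intersect with $H$. Since $\sigma_a$ and $Z$ lie in $U$, we find
\begin{equation}\label{bal}
c_+\,(F^+\cdot H)+c_-\,(F^-\cdot H)=0,\qquad F^\pm\cdot H>0 .
\end{equation}
If $r\notin\C(\Gamma)$, the same argument shows that the single coefficient is zero. We call the node \textit{essential} if $r\in\C(\Gamma)$ and $c_+\neq0$. By (\ref{bal}) we then have $c_-\neq0$ as well.

\begin{lemma}\label{lem:ess}
If $a$ is not essential, then $\sigma_a$ is homologous in $U$ to a combination of exceptional curves. Consequently there is at least one essential node.
\end{lemma}

\begin{proof}
In this case $\sigma_a=Z+Z'$. The components of $Z'$ meet neither $\sigma_a$ nor $Z$, and their intersection form is negative definite. Hence $Z'=0$, and $\sigma_a-Z$ bounds in $\NN$. Cutting a bounding chain, we see that $\sigma_a-Z$ is homologous in $U$ to a cycle lying arbitrarily close to $\NN\setminus U$. In $Y$ this cycle lies in small balls around the base points. The intersection of such a ball with $U$ is the complement of a smooth curve in it, which has no second homology. The last assertion follows from (\ref{dec}) and the final remark of Section~\ref{sec:pencil}.
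\end{proof}

\subsection{Behaviour at infinity}
Let $a$ be an essential node. Then $\pi=(\zeta,\zeta'):Y\to\SS$ is a morphism. It is surjective, since its image contains the real sphere. Let $B$ be a component of $H$ which is not contracted in $\PP^3$; at least one such component exists. Denote by $b$ its multiplicity in $H$, and by $e\geq0$ the order of vanishing of $\zeta-\zeta'$ along $B$. After a rotation we may assume that neither $\zeta$ nor $\zeta'$ is identically infinite on $B$.

\begin{lemma}\label{lem:inf}
We have $b<2e$.
\end{lemma}

\begin{proof}
One of $\zeta$, $\zeta'$ is nonconstant on $B$, say $\zeta$. Let $p\in B$ be a point with $\zeta=s$. Since $s$ is generic, $u=\zeta-s$ and a local equation $v$ of $B$ are coordinates at $p$. Moreover $\varrho v^{b}$ and $w=(\zeta-\zeta')v^{-e}$ are units at $p$. By (\ref{zfac}),
\[
z=\mathrm{unit}\cdot u\,(u-wv^e)\,v^{-b}.
\]
Suppose that $b\geq2e$. The substitution $u=v^{b-e}u_1$ is a chart of an iterated blow-up at $p$, and in this chart
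\[
z=\mathrm{unit}\cdot u_1\,(v^{b-2e}u_1-w).
\]
Near $u_1=v=0$ the function $z$ is therefore a coordinate. We may choose $\widehat Y$ so that it contains a neighbourhood of this point. For small $\Delta$ we then obtain a properly embedded disk $\{v=0,\ z\in\Delta\}$ in $\NN$. It meets the fibre $z=0$ transversally in one point, which lies on $F^+$ only. By (\ref{coef}), its intersection number with $\sigma_a$ is $c_+$. But the disk is disjoint from $U$, so $c_+=0$. This is a contradiction.
\end{proof}

In particular $e>0$. So every such $B$ is mapped onto the conic $x\cdot x=0$ at infinity, and $\pi$ maps the whole support of $H$ into $D$. Since $\zeta=\zeta'$ on $H$, we have $F^+\cdot H=F^-\cdot H$, and (\ref{bal}) gives $c_-=-c_+$.

\begin{lemma}\label{lem:slow}
There is only one essential node. The minimal polynomial $P(\theta,r)$ of $r$ over $\C(\SS)$ is real and slow, and its degree is $N=F^+\cdot F^-$.
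\end{lemma}

\begin{proof}
Along $B$ the function $r^2$ has a pole of order at most $2(b-e)<b$. If $a'$ were a second essential node, the same would hold for $(x-a')\cdot(x-a')$. But the difference of these two functions is a nonconstant affine function. It has a pole of order exactly $b$ along $B$, because the conic is not contained in a line.

Since $x=r\theta$, the function $r$ generates $\C(\Gamma)$ over $\C(\SS)$. Hence $N=\deg\pi=F^+\cdot F^-$. The poles of $r$ lie on $H$, and components of $H$ contracted in $\PP^3$ are also contracted by $\pi$. So the coefficients $p_j$ can have poles only along $D$. A curve $B$ as above is ramified over $D$ with index $e$, and $r$ has a pole of order at most $b-e<e$ along it. Thus $p_j$ has a pole of order less than $j$ along $D$, which means that it is a polynomial in $\theta$ of degree less than $j$. Finally, $P$ is real because it vanishes on a Zariski dense set of real points $(\theta,r)$.
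\end{proof}

It remains to prove that $N=1$. We assume that $N\geq2$ and derive a contradiction.

\subsection{Intersection numbers}
\begin{lemma}\label{lem:num}
We have $\deg p_N=N-1$. On each connected component of $\Theta_a$, one of the functions $\zeta$, $\zeta'$ is constant.
\end{lemma}

\begin{proof}
The map $(1:x:r)$ sends $Y$ birationally onto a surface of degree $H^2$ in $\PP^4$. This surface lies on the quadric $r^2=x\cdot x$ and on the hypersurface $r^{N-1}P(x/r,r)=0$, which has degree $2N-1$. Hence
\begin{equation}\label{Hsq}
H^2\leq4N-2 .
\end{equation}
If $\deg p_N<N-1$, then already $r^{N-2}P(x/r,r)$ is a polynomial, and the inequality is strict.

Let $C_k$ be the curves in $\Theta_a$. Their intersection matrix $G$ is negative definite \cite{Mum} and has nonnegative entries off the diagonal. Therefore the entry of $-G^{-1}$ in position $(k,l)$ is positive if $C_k$ and $C_l$ lie in the same connected component of $\Theta_a$, and zero otherwise. Let $\widehat F^\pm$ be the class obtained by adding to $F^\pm$ the rational combination of the $C_k$ which makes it orthogonal to all $C_k$. Then
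\[
\widehat F^+\cdot\widehat F^-=N+\iota,\qquad
\iota=\sum_{k,l}(F^+\cdot C_k)\,(-G^{-1})_{kl}\,(F^-\cdot C_l)\geq0 .
\]
The divisor of $z$ shows that $H=\widehat F^++\widehat F^-$ in $H_2(Y;\Q)$. Hence, by (\ref{Hsq}),
\begin{equation}\label{neg}
(\widehat F^+-\widehat F^-)^2=H^2-4N-4\iota\leq-2 .
\end{equation}

Let $\varsigma\in H_2(Y;\Q)$ be the class of the right hand side of (\ref{dec}). The curves $F^\pm$ are fibres of morphisms defined on $X$, and the $C_k$ lie in the smooth part of $X$. So the intersection numbers of $\varsigma$ with these curves can be computed on $X$, using $\tilde\sigma$. This gives $\varsigma\cdot F^\pm=\pm\epsilon$ and $\varsigma\cdot C_k=0$.

By (\ref{coef}) and Lemmas~\ref{lem:ess} and \ref{lem:slow}, the class $\varsigma$ therefore equals $c_+(\widehat F^+-\widehat F^-)$, up to exceptional curves over the other nodes. Those curves are orthogonal to $F^\pm$. It follows that
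\[
2\epsilon=\varsigma\cdot(F^+-F^-)=c_+\,(\widehat F^+-\widehat F^-)^2 .
\]
Since $c_+$ is an \textit{integer}, equality must hold in (\ref{neg}). Thus $H^2=4N-2$, which gives $\deg p_N=N-1$, and $\iota=0$. The latter means that each connected component of $\Theta_a$ is disjoint from $F^+$ or from $F^-$. Then $\zeta$ or $\zeta'$ is constant on it.
\end{proof}

\subsection{End of the proof}\label{sub:end}
We regard $p_N$ as a section of $\OO((N-1)D)=\OO(N-1,N-1)$ on $\SS$. By Lemma~\ref{lem:num} it does not vanish identically on $D$. Each component of its zero set is the image of a curve in $Y$ on which $r=0$ and $\theta$ is generically finite, that is, of a curve in $\Theta_a$. By Lemma~\ref{lem:num} again, the zero divisor of $p_N$ has the form $\sum_\alpha D_\alpha$, where
\[
D_\alpha=k_\alpha\{\zeta=\alpha\}+k'_\alpha\{\zeta'=\alpha\},\qquad \sum_\alpha k_\alpha=N-1 .
\]
Different $D_\alpha$ meet only outside $D$, at \textit{crossings} of a line $L=\{\zeta=\alpha\}$ with a line $L'=\{\zeta'=\beta\}$, $\beta\neq\alpha$. There is at least one crossing. Indeed, $p_N$ is real, and complex conjugation takes the line $\zeta=\alpha$ to the line $\zeta'=-1/\bar\alpha$.

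Let $q$ be a crossing. Over $\SS\setminus D$, the map from $Y$ to the surface $P=0$ is proper and birational. By Zariski's connectedness theorem, each analytic branch of this surface at $(q,0)$ corresponds to a connected subset of $\Theta_a$. If a branch contained the germs of both $L\times\{0\}$ and $L'\times\{0\}$, then curves lying over $L$ and over $L'$ would belong to one component of $\Theta_a$. This is excluded by Lemma~\ref{lem:num}. Hence $P=P'P''$ near $(q,0)$, where $P'(\cdot,0)$ vanishes only on $L$ and $P''(\cdot,0)$ only on $L'$.

Expand
\[
\log\frac{P}{p_N}=\sum_{j\geq1}g_j\,r^j .
\]
The coefficients $g_j$ are rational functions on $\SS$, and the factorization of $P$ shows the following.

\smallskip
$(*)$ \textit{Near a crossing, each $g_j$ is the sum of a function with poles only on $L$ and a function with poles only on $L'$.}
\smallskip

For $1\leq j<N$ we have $\deg p_{N-j}\leq\deg p_N-j$. So in this range $g_j$ is a meromorphic section of $\OO(-jD)=\OO(-j,-j)$, with poles on the $D_\alpha$. This bundle has $H^0=H^1=0$. By $(*)$, the principal parts of $g_j$ along a single $D_\alpha$ form a Cousin distribution. We can therefore write $g_j=\sum_\alpha g_{j,\alpha}$, where $g_{j,\alpha}$ is a meromorphic section of $\OO(-jD)$ with poles only on $D_\alpha$.

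Define polynomials $\Phi_\alpha=\sum_{j<N}\phi_{j,\alpha}r^j$ by
\[
\Phi_\alpha\equiv\exp\sum_{j=1}^{N-1}g_{j,\alpha}r^j\pmod{r^N}.
\]
Near a general point of $D_\alpha$, the polynomial $\Phi_\alpha$ agrees modulo $r^N$ with $P/p_N$ times a holomorphic function. So the poles of $\phi_{j,\alpha}$ are bounded by $D_\alpha$. This makes $\phi_{j,\alpha}$ a holomorphic section of $\OO(k_\alpha-j,k'_\alpha-j)$, and hence it is zero for $j>k_\alpha$.

The product of the $\Phi_\alpha$ thus has degree at most $N-1$ in $r$. It agrees with $P/p_N$ modulo $r^N$, and therefore
\[
\frac P{p_N}=\prod_\alpha\Phi_\alpha+\frac{r^N}{p_N}.
\]
Taking the coefficient of $r^N$ in the logarithm, we find that $g_N-1/p_N$ is a sum of functions each of which has poles on a single $D_\alpha$. Together with $(*)$, this shows that near a crossing $1/p_N$ is the sum of a function with poles on $L$ and a function with poles on $L'$. That is impossible, because the Laurent series of $1/p_N$ contains a term in which both $\zeta-\alpha$ and $\zeta'-\beta$ have negative exponents.

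We conclude that $N=1$. Then $r$ is constant on $\Gamma$, so the real part of $\Gamma$ is the boundary of a ball $\mathbb B$ centred at $a$. The whole sphere belongs to the support of $\sigma$, and hence $\Omega\subset\mathbb B$.

Let $u$ be the Newtonian potential of $\mathbb B\setminus\Omega$. It is harmonic in a connected open set which contains $\Omega$ and the exterior of $\mathbb B$, joined across the outer face. Outside $\mathbb B$ we have
\[
u(y)=\frac{|\mathbb B|}{|y-a|}-\mu_1\Bigl(\frac1{|\cdot-y|}\Bigr).
\]
By analytic continuation the right hand side is regular at the nodes. So it is harmonic in $\R^3$ and tends to zero at infinity, and therefore it vanishes. Thus $\mathbb B\setminus\Omega$ is a null set. If it contained a point $y$, then (\ref{QD}) would give $\int_{\mathbb B}|x-y|^{-1}dx=|\mathbb B|/|y-a|$, which is false inside the ball. Hence $\Omega=\mathbb B$, and Theorem~\ref{th:main} is proved. \qed

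\begin{remark}
The bound on the order of $\mu_f$ was used only through Theorem~\ref{th:alg}. So a semialgebraic domain in $\R^3$ which satisfies (\ref{QDf}) for all $f$, with fixed nodes in the domain and arbitrary finite orders, is a ball.
\end{remark}

\subsection{Application to the exponential transform}
In the plane, the exponential transform of every quadrature domain is a resultant \cite{GT}. In space, formula (\ref{Eres}) forces cavities, except in one case.

\begin{corollary}
Let $\Omega\subset\R^3$ be a bounded domain containing the origin, whose complement is the closure of a connected open set. Suppose that near infinity the exponential transform of $\chi_\Omega$ has the form \textup{(\ref{Eres})}, with $P$ slow and $A$ a polynomial in $\theta$ and $1/r$. Then $\Omega$ is a ball.
\end{corollary}

\begin{proof}
For large $m$, the coefficient of $r^{-m}$ in the logarithm of (\ref{Eres}) has degree at most $\kappa m$ with $\kappa<1$. By (\ref{expan}), $\int_\Omega|x|^{2j}h\,dx=0$ for homogeneous harmonic $h$ of degree $k>C(1+j)$. If $f$ has degree $d$, then $fh$ is a sum of terms $|x|^{2j}\tilde h$ with $j\leq d$ and $\tilde h$ homogeneous harmonic of degree at least $k-d$. So (\ref{QDf}) holds for harmonic polynomials, with the origin as the only node and with order $O(1+d)$.

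By series expansion, analytic continuation and continuity, (\ref{QDf}) extends to $(t-z)^{-k}$ for large $t$, and to $|x-y|^{-1}$ and its first derivatives for $y\notin\Omega$. No other test functions occur in the proofs of Theorems~\ref{th:alg} and \ref{th:main}.
\end{proof}

\section{Even dimensions versus odd}\label{sec:even}

Theorem~\ref{th:main} fails in every even dimension. The examples are obtained by rotation, as in the work of Karp \cite{Karp}. What has to be checked is that they admit all polynomial weights.

\begin{theorem}\label{th:even}
Let $n=2m+2$ with $m\geq1$. Let $p$ be a real polynomial with $p(0)=0$ which maps the closed unit disk univalently onto the closure of a strictly star-shaped domain $W$. Then
\[
\Omega=\{(x_1,x')\in\R\times\R^{n-1}:\ x_1+\I|x'|\in W\}
\]
is a strong quadrature domain, with the origin as its only node.
\end{theorem}

\begin{proof}
Put $q=\deg p$. Writing (\ref{plane}) as an integral over the unit circle gives
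\begin{equation}\label{vanish}
\int_Ww^k\bar w^{\,l}\,dA=0\qquad\text{for }k\geq q(l+1).
\end{equation}
For $\xi'\in\C^{n-1}$ and $\lambda^2=\xi'\cdot\xi'\neq0$ we have
\[
\int_{|x'|=\rho}e^{\xi'\cdot x'}dS=c\,\rho\int_{-\rho}^{\rho}e^{\lambda u}(\rho^2-u^2)^{m-1}du .
\]
The exponent $m-1$ is an integer, so the integral is elementary. Differentiating in $\xi'$, we find that for any polynomial $f$
\[
\int_{|x'|=\rho}f\,e^{\xi'\cdot x'}dS=e^{\lambda\rho}A(x_1,\rho)+e^{-\lambda\rho}A(x_1,-\rho).
\]
Here $A$ is a polynomial of degree at most $m+\deg f$, whose coefficients are polynomials in $\xi'/\lambda$ and $1/\lambda$.

If $\xi=(\xi_1,\xi')$ is isotropic and $\xi_1\neq0$, we may take $\lambda=\I\xi_1$. With $w=x_1+\I\rho$ we then get
\[
\int_\Omega f\,e^{\xi\cdot x}dx=\int_We^{\xi_1w}A(x_1,\rho)\,dx_1d\rho .
\]
By (\ref{vanish}), the right hand side has no homogeneous terms in $\xi$ of degree $k\geq q(m+\deg f+1)$. Thus $\int_\Omega f\,(\xi\cdot x)^kdx=0$ for these $k$. The powers $(\xi\cdot x)^k$ span the homogeneous harmonic polynomials of degree $k$, so (\ref{QDf}) holds for harmonic polynomials. Since $\Omega$ is strictly star-shaped, these are dense among the integrable harmonic functions, by dilation and Runge's theorem.
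\end{proof}

Already the polynomials $p(w)=w+\varepsilon w^q$, with $\varepsilon$ small, give boundaries of arbitrarily high degree.

The parity of the dimension enters the proof of Theorem~\ref{th:main} through the two rulings of the complex sphere. They exist only when $n$ is odd, and they carry the winding number of the boundary. We expect balls to be the only strong quadrature domains in every odd dimension.

The weights enter through Lemma~\ref{lem:loc}. The identity (\ref{QD}) alone gives the vanishing of the integrals over the cycles $\gamma_\tau(t)$ for special forms $\alpha$ only, and we do not know whether this forces the cycles to bound. If it does, our proof shows that balls are the only semialgebraic quadrature domains in $\R^3$.

\end{document}
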